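\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\ol}{\overline}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Traveling waves by the direct method]{Traveling waves for a quadratic Schr\"odinger system by the direct method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fukaya, Hayashi, and Inui on ground state traveling waves for a Schr\"odinger system with quadratic interaction, including the zero mass cases. After passing to nonnegative Fourier transforms, the cubic term is weakly upper semicontinuous as a function of their $3/2$-th powers. A single weak limit therefore produces a ground state, without concentration compactness, compact embeddings, or rearrangements. We also give a short derivation of their global existence theorem for oscillating data.
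\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the system
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\partial_tu+\Delta u=-2v\ol u,\\
&i\partial_tv+\kappa\Delta v=-u^2,
\end{aligned}\right.
\qquad (t,x)\in\R\times\R^d,
\end{equation}
where $u,v$ are complex-valued, $\kappa>0$, and $1\le d\le5$. Write $\|\cdot\|_p$ for the $L^p$-norm, $(u,v)_{L^2}=\Re\int u\ol v\,dx$, and
\[
N(u,v)=\Re\int_{\R^d}u^2\ol v\,dx .
\]
The energy, charge, and momentum are
\begin{align*}
E(u,v)&=\tfrac12\|\nabla u\|_2^2+\tfrac\kappa2\|\nabla v\|_2^2-N(u,v),\\
Q(u,v)&=\tfrac12\|u\|_2^2+\|v\|_2^2,\\
P(u,v)&=\tfrac12(i\nabla u,u)_{L^2}+\tfrac12(i\nabla v,v)_{L^2}.
\end{align*}
We recall the local theory from \cite{HOT13} (see also \cite[Section 1.1]{FHI24}), which is needed only in Section \ref{sec:3}. Each datum in $H^1\times H^1$ generates a unique maximal solution, continuous in time with values in $H^1\times H^1$. The quantities $E$, $Q$, $P$ are constant along it, and it is global if its $H^1\times H^1$-norm remains bounded.

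\subsection{Traveling wave solutions}

Given $(\om,c)\in\R\times\R^d$, we look for solutions
\begin{equation}\label{eq:TW}
(u,v)(t,x)=\bigl(e^{i\om t}\phi(x-ct),\,e^{2i\om t}\psi(x-ct)\bigr).
\end{equation}
Galilean invariance reduces this problem to $c=0$ when $\kappa=1/2$, but it is not available for other $\kappa$. The profile has to solve
\begin{equation}\label{eq:stat}
\left\{\begin{aligned}
-\Delta\phi+\om\phi+ic\cdot\nabla\phi&=2\psi\ol\phi,\\
-\kappa\Delta\psi+2\om\psi+ic\cdot\nabla\psi&=\phi^2 .
\end{aligned}\right.
\end{equation}
The operators on the left have the symbols
\[
a(\xi)=\Bigl|\xi-\frac c2\Bigr|^2+\alpha,\qquad
b(\xi)=\kappa\Bigl|\xi-\frac c{2\kappa}\Bigr|^2+\beta,
\]
where $\alpha=\om-|c|^2/4$ and $\beta=2\om-|c|^2/(4\kappa)$. The three cases of \cite{FHI24} are
\begin{equation}\label{eq:cases}
\left\{\begin{aligned}
&\text{(A)}&&1\le d\le5,&&\alpha>0,\ \beta>0,\\
&\text{(B)}&&3\le d\le5,&&\alpha>0,\ \beta=0,\\
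&\text{(C)}&&4\le d\le5,&&\alpha=0,\ \beta>0.
\end{aligned}\right.
\end{equation}
In terms of the original parameters, (A) means $\om>\max\{|c|^2/4,|c|^2/(8\kappa)\}$. The zero mass case (B) means $\kappa<1/2$, $c\ne0$, $\om=|c|^2/(8\kappa)$, and the zero mass case (C) means $\kappa>1/2$, $c\ne0$, $\om=|c|^2/4$.

Let $X_{\om,c}$ consist of the pairs $w=(u,v)$ for which $(e^{-\frac i2c\cdot x}u,e^{-\frac i{2\kappa}c\cdot x}v)$ lies in $H^1\times H^1$, $H^1\times\dot H^1$, or $\dot H^1\times H^1$, in the respective cases. It is a real Hilbert space with the norm
\begin{equation}\label{eq:norm}
\begin{aligned}
\|w\|^2&=\|\nabla(e^{-\frac i2c\cdot x}u)\|_2^2+\alpha\|u\|_2^2
+\kappa\|\nabla(e^{-\frac i{2\kappa}c\cdot x}v)\|_2^2+\beta\|v\|_2^2\\
&=\int_{\R^d}\bigl(a|\hat u|^2+b|\hat v|^2\bigr)\,d\xi ,
\end{aligned}
\end{equation}
where the Fourier transform is unitary and terms with a zero coefficient are omitted. By Sobolev's inequality, $X_{\om,c}$ embeds in $L^3\times L^3$, $L^{\frac{4d}{d+2}}\times L^{\frac{2d}{d-2}}$, or $L^{\frac{2d}{d-2}}\times L^{\frac d2}$, respectively. Hence $N$ is a bounded cubic form on $X_{\om,c}$, and
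\begin{equation}\label{eq:M}
M=M(\om,c):=\sup_{\|w\|\le1}N(w)\in(0,\infty).
\end{equation}
The weak solutions of \eqref{eq:stat} are the critical points in $X_{\om,c}$ of the action
\[
S_{\om,c}(w)=\tfrac12\|w\|^2-N(w),
\]
which equals $E+\om Q+c\cdot P$ on $H^1\times H^1$. A \emph{ground state} is a nonzero critical point whose action is least among all nonzero critical points. Let $\mathcal G_{\om,c}$ be the set of ground states.

\subsection{Main results and comments}

Our purpose is to give a simpler proof of the following theorem of Fukaya, Hayashi, and Inui \cite[Theorem 1.1]{FHI24}. The last assertion is a by-product of the method.

\begin{theorem}\label{thm:1}
Let {\rm(A)} or {\rm(B)} hold, or let {\rm(C)} hold with $d=5$. Then $\mathcal G_{\om,c}$ is nonempty, so that \eqref{NLS} has a nontrivial solution of the form \eqref{eq:TW}. Moreover, some ground state $(\phi,\psi)$ satisfies $\hat\phi\ge0$ and $\hat\psi\ge0$.
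\end{theorem}

The proof in \cite{FHI24} minimizes the action on the Nehari manifold and overcomes translation invariance in two steps. Lieb's lemma \cite{L83} provides translates with a nonzero weak limit, and a splitting argument of Brezis--Lieb type \cite{BL83} shows that nothing is lost in that limit. Li \cite{Li23} follows this scheme for a three-wave system, and Hirayama and Ikeda \cite{HI26} extend the Nehari minimization to two frequencies. The same two steps, which exclude vanishing and dichotomy in the language of Lions \cite{Lio84}, underlie the short existence proofs for model problems surveyed in \cite{S22}. Related approaches such as \cite{DN24,HL10} also proceed by proving compactness modulo symmetries.

Our proof needs neither step. Put $f=a^{1/2}|\hat u|$ and $g=b^{1/2}|\hat v|$. These functions do not change under translations of $(u,v)$. We take weak limits of $f^{3/2}$ and $g^{3/2}$ in $L^{4/3}$, instead of weak limits of $u$ and $v$. The cubic term is a weighted integral of $f(\xi)f(\eta)g(\xi+\eta)$, and this product is the geometric mean of three tensor products of $f^{3/2}$ and $g^{3/2}$. Tensor products respect weak convergence and the geometric mean is concave, so the cubic term is upper semicontinuous (Lemma \ref{lem:usc}). The direct method then shows that \eqref{eq:M} is attained.

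The separate ingredients are classical. Obtaining ground states from a best constant goes back at least to Weinstein \cite{W83}. Replacing $\hat u$ by $|\hat u|$ is the Hardy--Littlewood majorant device, used to study the symmetry of ground states in \cite{BLS19}; see \cite{BLSS20} for traveling waves. The factorization into three tensor products comes from the textbook proof of Young's inequality \cite[Theorem 4.2]{LL01}. What we add is its use to obtain weak semicontinuity, which to our knowledge is new in this setting.

\begin{remark}
We neither use nor prove the compactness of minimizing sequences up to translations, which is an intermediate result in \cite{FHI24}. Case (C) with $d=4$ is outside the theorem of \cite{FHI24} and is not treated here; it is the subject of \cite{E24}.
\end{remark}

The second main result of that paper, \cite[Theorem 1.3]{FHI24}, follows from \eqref{eq:M} and the conservation laws. We include a proof.

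\begin{theorem}\label{thm:2}
Let $d=4$ and $\kappa\ne1/2$. There is a constant $A_0>0$ (if $\kappa<1/2$) or $B_0>0$ (if $\kappa>1/2$), depending only on $\kappa$, with the following property. Suppose that $u_0,v_0\in H^1(\R^4)$ and that either
\begin{enumerate}[\rm(i)]
\item $\kappa<1/2$ and $\|u_0\|_2^2<A_0$, or
\item $\kappa>1/2$ and $\|v_0\|_2^2<B_0$.
\end{enumerate}
Then, for all $c\in\R^4$ with $|c|$ sufficiently large, the solution of \eqref{NLS} with the datum
\[
w_c=\bigl(e^{\frac i2c\cdot x}u_0,\,e^{\frac i{2\kappa}c\cdot x}v_0\bigr)
\]
is global and bounded in $H^1\times H^1$.
\end{theorem}

The argument is the potential well method of \cite{PS75}, as in \cite{FHI24}, with the well described by the constant $M$.

\subsection{Organization of the paper}

Section \ref{sec:2} proves Theorem \ref{thm:1}. Section \ref{sec:3}, which is independent of it, proves Theorem \ref{thm:2}.

\section{Existence of traveling wave solutions}\label{sec:2}

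Throughout this section the hypotheses of Theorem \ref{thm:1} are in force. The theorem will follow by rescaling the maximizer in the next statement.

\begin{proposition}\label{prop:max}
The supremum \eqref{eq:M} is attained at a pair with nonnegative Fourier transforms.
\end{proposition}

For a measurable $h\ge0$ on $\R^{2d}$ and nonnegative $f,g\in L^2(\R^d)$, set
\[
T_h(f,g)=\iint h(\xi,\eta)\,f(\xi)f(\eta)g(\xi+\eta)\,d\xi\,d\eta .
\]

\begin{lemma}\label{lem:usc}
Let $0\le h\in L^4(\R^{2d})$. Then $T_h(f,g)\le\|h\|_4\|f\|_2^2\|g\|_2$. If $f_n,g_n\ge0$ satisfy $f_n^{3/2}\wto f^{3/2}$ and $g_n^{3/2}\wto g^{3/2}$ weakly in $L^{4/3}(\R^d)$, then
\[
\limsup_{n\to\infty}T_h(f_n,g_n)\le T_h(f,g).
\]
\end{lemma}

\begin{proof}
Put $F=f^{3/2}$, $G=g^{3/2}$, and
\[
U=(U_1,U_2,U_3)=\bigl(F(\xi)F(\eta),\ F(\xi)G(\xi+\eta),\ F(\eta)G(\xi+\eta)\bigr).
\]
Then
\[
T_h(f,g)=I(U):=\iint h\,(U_1U_2U_3)^{1/3}\,d\xi\,d\eta .
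\]
The $U_j$ are tensor products in the coordinates $(\xi,\eta)$, $(\xi,\xi+\eta)$, and $(\eta,\xi+\eta)$, respectively, and these changes of variables preserve Lebesgue measure. Thus H\"older's inequality with four factors in $L^4$ gives
\[
I(U)\le\|h\|_4\prod_{j=1}^3\|U_j\|_{4/3}^{1/3}=\|h\|_4\|f\|_2^2\|g\|_2 .
\]

Define $U^n$ from $(f_n,g_n)$ in the same way. Then $U_j^n\wto U_j$ weakly in $L^{4/3}(\R^{2d})$. Indeed, the sequence is bounded, and it converges when tested against a tensor product of two $L^4$-functions in the corresponding coordinates. Such products span a dense subspace of $L^4(\R^{2d})$.

On the closed convex cone of nonnegative triples in $L^{4/3}(\R^{2d})^3$, the functional $I$ is concave, because the geometric mean is concave. It is also norm continuous, by H\"older's inequality and $|s^{1/3}-t^{1/3}|\le|s-t|^{1/3}$. The sets $\{I\ge t\}$ are therefore convex and closed, hence weakly closed. This gives $\limsup I(U^n)\le I(U)$.
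\end{proof}

The kernel of our problem is
\[
k(\xi,\eta)=(2\pi)^{-d/2}\bigl[a(\xi)a(\eta)b(\xi+\eta)\bigr]^{-1/2}.
\]
To allow for the zero of $b$ in case (B), we put $k_\delta=k\one_{\{b(\xi+\eta)>\delta\}}$.

\begin{lemma}\label{lem:kernel}
For all small $\delta>0$ we have $k_\delta\in L^4(\R^{2d})$ and
\[
T_{k-k_\delta}(f,g)\le\eps_\delta\|f\|_2^2\|g\|_2,
\]
where $\eps_\delta\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Both $a^{-2}$ and $b^{-2}$ are $O(|\xi|^{-4})$ at infinity, and $d<6$. Also $a^{-2}$ is locally integrable, since either $\alpha>0$ or $d=5$. Hence
\[
a^{-2}\in L^1+L^{3/2},\qquad b^{-2}\one_{\{b>\delta\}}\in L^{3/2}\cap L^\infty .
\]
Young's inequality gives $a^{-2}*a^{-2}\in L^1+L^{3/2}+L^3$, and so
\[
\|k_\delta\|_4^4=(2\pi)^{-2d}\int_{\{b>\delta\}}(a^{-2}*a^{-2})\,b^{-2}\,d\zeta<\infty .
\]

If $\beta>0$, then $k_\delta=k$ for $\delta<\beta$. Otherwise we are in case (B), where $a\ge\alpha>0$. Using $f*f\le\|f\|_2^2$, we get
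\[
T_{k-k_\delta}(f,g)\le\frac1\alpha\int_{\{b\le\delta\}}(f*f)\,b^{-1/2}g\,d\zeta
\le\frac1\alpha\Bigl(\int_{\{b\le\delta\}}\frac{d\zeta}{b}\Bigr)^{1/2}\|f\|_2^2\|g\|_2 .
\]
The last integral tends to zero with $\delta$, because $d\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:max}]
By \eqref{eq:norm}, the map $(u,v)\mapsto(f,g)=(a^{1/2}\hat u,b^{1/2}\hat v)$ is an isometry of $X_{\om,c}$ onto $L^2\times L^2$. In these variables,
\[
N(u,v)=\Re\iint k(\xi,\eta)\,f(\xi)f(\eta)\ol{g(\xi+\eta)}\,d\xi\,d\eta .
\]
This is Plancherel's formula when $\hat u,\hat v\in C_c^\infty$. It extends by density, since the two lemmas show that the right-hand side is an absolutely convergent, bounded cubic form. Replacing $(f,g)$ by $(|f|,|g|)$ preserves the norm and does not decrease this form. Thus
\[
M=\sup\bigl\{T_k(f,g): f,g\ge0,\ \|f\|_2^2+\|g\|_2^2\le1\bigr\}.
\]

Let $(f_n,g_n)$ be a maximizing sequence. The functions $f_n^{3/2}$ and $g_n^{3/2}$ are bounded in $L^{4/3}$. Along a subsequence they converge weakly to nonnegative limits, which we write as $f^{3/2}$ and $g^{3/2}$. Weak lower semicontinuity of the $L^{4/3}$-norm gives $\|f\|_2^2+\|g\|_2^2\le1$. By Lemmas \ref{lem:kernel} and \ref{lem:usc},
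\[
M\le\limsup_{n\to\infty}T_{k_\delta}(f_n,g_n)+\eps_\delta
\le T_{k_\delta}(f,g)+\eps_\delta\le T_k(f,g)+\eps_\delta .
\]
Letting $\delta\to0$, we see that $(f,g)$ is a maximizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $w_*$ be given by Proposition \ref{prop:max}. Since $M>0$, homogeneity forces $\|w_*\|=1$. The function $M\|w\|^3-N(w)$ is nonnegative and vanishes at $w_*$, so its derivative vanishes there:
\[
3M(w_*,\cdot)_{X_{\om,c}}=N'(w_*).
\]
As $N'$ is homogeneous of degree two, $\Phi=w_*/(3M)$ is a critical point of $S_{\om,c}$.

Every nonzero critical point $w$ satisfies $\|w\|^2=3N(w)\le3M\|w\|^3$. Hence $\|w\|\ge1/(3M)=\|\Phi\|$, and
\[
S_{\om,c}(w)=\tfrac16\|w\|^2\ge\tfrac16\|\Phi\|^2=S_{\om,c}(\Phi).
\]
Thus $\Phi\in\mathcal G_{\om,c}$, and its components have nonnegative Fourier transforms.
\end{proof}

\begin{remark}
The last inequality uses only $w\ne0$ and $\|w\|^2=3N(w)$. If equality holds, then $w/\|w\|$ maximizes \eqref{eq:M} and $w$ is a critical point. So $\mathcal G_{\om,c}$ is also the set of minimizers of the action on the Nehari manifold, as in \cite[Proposition 2.1]{FHI24}, and the least action is $1/(54M^2)$.
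\end{remark}

\section{Global existence from potential well theory}\label{sec:3}

Here we use only the finiteness of $M$, which holds in every case of \eqref{eq:cases}.

\begin{lemma}\label{lem:well}
Assume \eqref{eq:cases} and put $r=1/(3M)$. If $w_0\in H^1\times H^1$ satisfies $\|w_0\|<r$ and $S_{\om,c}(w_0)<r^2/6$, then the solution $w(t)$ of \eqref{NLS} with $w(0)=w_0$ is global and bounded in $H^1\times H^1$.
\end{lemma}

\begin{proof}
On the sphere $\|w\|=r$ we have $S_{\om,c}(w)\ge r^2/2-Mr^3=r^2/6$. Since $S_{\om,c}$ is conserved and $\|w(t)\|$ is continuous, $\|w(t)\|<r$ as long as the solution exists. By \eqref{eq:norm} and the conservation of $Q$, the $H^1\times H^1$-norm stays bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
For $c\ne0$ take $\om=\om_0|c|^2$ with $\om_0=\max\{1/4,1/(8\kappa)\}$. This is case (B) if $\kappa<1/2$ and case (C) if $\kappa>1/2$. Let $R$ be a rotation with $Rc=|c|e_1$. Since $d=4$, the map $z\mapsto|c|^2z(|c|R\,\cdot)$ from $X_{\om_0,e_1}$ onto $X_{\om,c}$ multiplies both the squared norm and $N$ by $|c|^2$. Therefore
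\[
M(\om,c)=\frac m{|c|},\qquad r=\frac{|c|}{3m},
\]
where $m=M(\om_0,e_1)$ depends only on $\kappa$.

By \eqref{eq:norm},
\[
\|w_c\|^2=\sigma|c|^2+\|\nabla u_0\|_2^2+\kappa\|\nabla v_0\|_2^2,
\qquad
\sigma=\begin{cases}
\frac{1-2\kappa}{8\kappa}\|u_0\|_2^2,&\kappa<\frac12,\\[3pt]
\frac{2\kappa-1}{4\kappa}\|v_0\|_2^2,&\kappa>\frac12 .
\end{cases}
\]
Moreover, $|N(w_c)|\le\|u_0\|_3^2\|v_0\|_3$ for all $c$. Hence, as $|c|\to\infty$,
\[
\frac{\|w_c\|^2}{r^2}\to9m^2\sigma,\qquad
\frac{6S_{\om,c}(w_c)}{r^2}\to27m^2\sigma .
\]
Lemma \ref{lem:well} thus applies for large $|c|$ whenever $27m^2\sigma<1$. This proves the theorem with
\[
A_0=\frac{8\kappa}{27(1-2\kappa)m^2},\qquad
B_0=\frac{4\kappa}{27(2\kappa-1)m^2}.\qedhere
\]
\end{proof}

\end{document}
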